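\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\DeclareMathAlphabet{\mathbfit}{OML}{cmm}{b}{it}
\def\I{\mathbfit I}
\def\cx{\mathbfit c}
\def\Ent{\mathbf H}
\def\phi{\varphi}
\def\|{{\,{|}\,}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\makeatletter\def\@biblabel#1{#1.}\makeatother

\title{\bf Secret sharing on all graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Large girth was once expected to make secret sharing on a graph cheap.
Csirmaz and Ligeti \cite{csl} disproved this by constructing very large
graphs of high girth and high complexity. We show that the phenomenon is
universal, and that girth five is enough for it. \emph{Every} graph of girth
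$g\ge5$ and minimum degree $d\ge3$ has complexity
$\Omega(\min\{d,\,g\log d\})$, against arbitrary schemes and secrets of any
length. Consequently, in a class of graphs excluding a fixed complete
bipartite subgraph, the complexity is bounded if and only if the degeneracy
is. We also prove that in a bipartite graph of girth at least $8\ell+3$,
keeping the shares on one side within $\ell$ times the secret forces relative
share size $\Omega(d)$ on the other side. Finally, every $d$-regular graph
has a cover with at most $6d^3$ sheets whose complexity is exactly $(d+1)/2$.
Thus Stinson's bound is attained at girth $g$ on $d^{O(g)}$ vertices, and the
largest complexity of an $n$-vertex graph of girth $g$ is $n^{\Theta(1/g)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Motivation and notion}

In a \emph{secret sharing scheme} a dealer hands out shares of a secret.
Certain groups of participants can recover the secret, and all other groups
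learn nothing about it. We study schemes in which the participants are the
vertices of a finite simple graph $G=(V,E)$ with at least one edge, and a
group can recover the secret exactly when it spans an edge.

\begin{definition}
A \emph{perfect scheme} on $G$ consists of jointly distributed random
variables with finite ranges, the shares $\xi_v$ for $v\in V$ and a
non-constant secret $\sigma$, such that
\begin{itemize}
\item[(i)] $\sigma$ is a function of $(\xi_u,\xi_v)$ for each edge $uv$;
\item[(ii)] $\sigma$ is independent of $\xi_A=(\xi_v:v\in A)$ for each
independent set $A$ of $G$.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{relative size} of the share of $v$ is $\Ent(\xi_v)/\Ent(\sigma)$,
where $\Ent$ is the Shannon entropy. The \emph{complexity}, or information
ratio, $\cx(G)$ is the infimum, over all perfect schemes on $G$, of the
largest relative size of a share.
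\end{definition}

Which features of a graph make its complexity large? Degree alone does not,
as complete bipartite graphs have complexity 1. The absence of short cycles
does not either, as trees have complexity below 2 \cite{cst}. We show that
the two together always do.

\subsection{Related works}

For background we refer to the survey \cite{beimel}. The standard upper
bounds come from covering the edges by stars or by complete multipartite
graphs. Stinson \cite{stinson} obtained in this way
\begin{equation}\label{eq:stinson}
  \cx(G)\le (d+1)/2 \quad\text{if $G$ has maximum degree $d$,}
\end{equation}
and the Erd\H os--Pyber theorem gives $\cx(G)=O(n/\log n)$ on $n$ vertices
\cite{ep}. The \emph{degeneracy} $\delta(G)$ is the largest minimum degree of
an induced subgraph. The edges can be oriented with all out-degrees at most
$\delta(G)$. Sharing the secret separately on the star of edges entering each
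vertex then shows that
\begin{equation}\label{eq:degeneracy}
  \cx(G)\le\delta(G)+1 .
\end{equation}

Unbounded lower bounds for arbitrary schemes were obtained on special
families of graphs.
\begin{itemize}
\item Van Dijk \cite{dijk} and Blundo et al.\ \cite{bssv} found $d$-regular
graphs on about $6^d$ vertices attaining (\ref{eq:stinson}). Gyarmati and
Ligeti \cite{gl} reduced the size to $O(2^d)$.
\item The $d$-dimensional cube has complexity $d/2$ \cite{cube}.
\item Csirmaz and Ligeti \cite{csl} constructed graphs of arbitrarily large
girth attaining (\ref{eq:stinson}). The bound on their size is a tower of
height about $d$, and the authors asked whether about $d^g$ vertices suffice
for girth $g$.
\end{itemize}
More is known about \emph{linear} schemes. For these, the method of Beimel,
G\'al and Paterson \cite{bgp} shows that on a graph of girth at least five
the total share size is at least the number of edges. Their argument adds and
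subtracts reconstruction vectors, and does not apply to general schemes.

Our main result, Theorem \ref{thm:main}, holds for all schemes and assumes
only a lower bound on the degrees and the absence of short cycles. It has the
following consequences.
\begin{itemize}
\item Every graph of girth $g\ge5$ and minimum degree $d\ge 3$ has complexity
$\Omega(\min\{d,g\log d\})$. Every $d$-regular graph of girth at least
$9d/\log_2d$ has complexity $(1+o(1))d/2$.
\item For fixed $s$, every graph with no $K_{s,s}$ subgraph satisfies
$\Omega(\log\delta(G))\le\cx(G)\le\delta(G)+1$.
\item A random graph of average degree $10\le d\le n^{1/10}$ has complexity
$\Omega(\min\{d,\log n\})$.
\item In a bipartite graph of girth at least five, bounded shares on one side
force shares polynomial in $d$ on the other. A larger constant girth forces
shares linear in $d$.
\end{itemize}
Our second result, Theorem \ref{thm:cover}, answers the question on size. To
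attain (\ref{eq:stinson}) at a prescribed girth, one needs at most $6d^3$
times as many vertices as the smallest $d$-regular graph of that girth has.

The proofs use only Shannon inequalities. Charging the entropy of a share
along a long chain of conditioning sets goes back to Csirmaz \cite{size}.
Here we run such a chain at every vertex simultaneously, and let neighboring
vertices pass their conditioning sets to each other. The point--line grid of
Section \ref{sec:cover} is a modular version of the usual extremal example
for the Szemer\'edi--Trotter theorem \cite{elekes}. The cycles it avoids are
related to the positive cycles of Pach and Tardos \cite{pt}. The last step of
that section, joining copies cyclically by matchings, is taken from
\cite{csl}.

\subsection{Organization}

Section \ref{sec:method} sets up the entropy method in the form we need.
Section \ref{sec:lemmas} proves the inequality behind both theorems. In
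Section \ref{sec:all} we apply it to a random image of a tree in an arbitrary
graph without short cycles. In Section \ref{sec:cover} we apply it to
explicit finite covers. Section \ref{sec:conclusion} describes what remains
open.

\section{The entropy method}\label{sec:method}

Fix a perfect scheme on $G$. It is convenient to condition on the secret
throughout, so for $A\subseteq V$ we put
$$
   h(A)=\Ent(\xi_A\|\sigma)\big/\Ent(\sigma).
$$
A single share is independent of the secret, hence $h(v)$ is the relative
size of the share of $v$. Juxtaposition denotes union, and a vertex also
stands for its singleton. We write
\begin{align*}
   h(A\|B)&=h(AB)-h(B),\\
   \I(A;B\|C)&=h(A\|C)-h(A\|BC),
\end{align*}
and omit $C$ when it is empty. The quantity $\I(A;B\|C)$ is non-negative,
symmetric in $A$ and $B$, and increasing in both. It obeys the chain rule
$\I(A;BB'\|C)=\I(A;B\|C)+\I(A;B'\|BC)$. The graph enters only through the
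following standard fact.

\begin{lemma}\label{lemma:edge}
If $ab$ is an edge and both $aC$ and $bC$ are independent, then
$\I(a;b\|C)\ge1$.
\end{lemma}
\begin{proof}
Let $I$ denote ordinary mutual information. As $aC$ is independent,
$I(\xi_a;\sigma\|\xi_C)=0$. Therefore
$$
  I(\xi_a;\xi_b\|\xi_C,\sigma)=I(\xi_a;\xi_b,\sigma\|\xi_C)
  \ge I(\xi_a;\sigma\|\xi_b,\xi_C).
$$
The last term equals $\Ent(\sigma)$, because $bC$ is independent and $ab$ is
an edge.
\end{proof}

In particular $\cx(G)\ge1$. A scheme on $G$ restricts to a scheme on every
induced subgraph, so passing to an induced subgraph cannot increase the
complexity.

\section{Some general lemmas}\label{sec:lemmas}

The first lemma splits the unit of information given by Lemma
\ref{lemma:edge} between the two ends of the edge. Note that nothing is
assumed about the set $A$.

\begin{lemma}\label{lemma:exchange}
Let $ab$ be an edge, and suppose that $aB$ and $bB$ are independent. Then for
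every $A\subseteq V$,
$$
   \I(a;bB\|A)+\I(b;A\|B)\ge1 .
$$
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:edge} and the chain rule,
$$
  1\le\I(b;aA\|B)=\I(b;A\|B)+\I(a;b\|AB)\le\I(b;A\|B)+\I(a;bB\|A).
  \qedhere
$$
\end{proof}

We want to choose $A$ and $B$ for each edge so that the terms at every vertex
telescope. The following structure does this.

\begin{definition}
A \emph{$(k,D)$-pattern} is a bipartite graph $F$, possibly infinite, whose
vertices are called \emph{lines} and \emph{points}. Every line $l$ has a
\emph{slope} $s(l)\in\{0,\dots,D-1\}$, and every point $p$ has an
\emph{abscissa} $x(p)\in\{0,\dots,k-1\}$. Each line is adjacent to exactly
one point of each abscissa, and each point to exactly one line of each slope.

A \emph{staircase} is a path $p_0,l_1,p_1,\dots,l_r,p_r$ with $r\ge1$ along
which both the abscissas and the slopes strictly increase.
\end{definition}

For an edge $lp$ of $F$, let $B_{lp}$ be the set of starting points of the
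staircases that end at $p$ and use only slopes smaller than $s(l)$. Let
$A_{lp}$ be the union of the sets $\{p'\}\cup B_{lp'}$ over the neighbors
$p'$ of $l$ with $x(p')<x(p)$.

A staircase ending at $p$ is determined by its abscissas and slopes. So
$$
   |B_{lp}|\le\sum_{r\ge1}\binom{k-1}r\binom{D-1}r=\binom{k+D-2}{k-1}-1 ,
$$
and consequently
\begin{equation}\label{eq:size}
   |B_{lp}|+2\le\binom{k+D}k .
\end{equation}

Now let $\phi$ be a homomorphism from $F$ to $G$, that is, a map of the
vertices taking edges to edges. Inside $h$ and $\I$, vertices and sets of $F$
stand for their images under $\phi$. Call the edge $lp$ \emph{good} if both
$\phi(lB_{lp})$ and $\phi(pB_{lp})$ are independent in $G$. Define the
\emph{charges}
$$
   \alpha(l,p)=\I(l;pB_{lp}\|A_{lp}),\qquad
   \beta(l,p)=\I(p;A_{lp}\|B_{lp}).
$$

\begin{lemma}\label{lemma:stair}
The charges are non-negative and have the following properties.
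\begin{enumerate}
\item[a)] If $lp$ is good, then $\alpha(l,p)+\beta(l,p)\ge1$.
\item[b)] For each line $l$ there is a finite set $A_l$ of points with
$\sum_p\alpha(l,p)=\I(l;A_l)\le h(l)$.
\item[c)] For each point $p$ there is a finite set $B_p$ of points, all of
abscissa smaller than $x(p)$, with $\sum_l\beta(l,p)=\I(p;B_p)\le h(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part a) is Lemma \ref{lemma:exchange}.

For b), list the neighbors of $l$ by increasing abscissa. The set $A_{lp}$ is
empty for the first one. On passing from $p$ to the next neighbor, it becomes
$A_{lp}\cup\{p\}\cup B_{lp}$. The chain rule gives the claim.

For c), list the neighbors of $p$ by increasing slope. The set $B_{lp}$ is
empty for the first one. The starting points of the staircases that end at
$p$ and have last line $l$ form exactly the set $A_{lp}$. Hence, on passing
from $l$ to the next neighbor, $B_{lp}$ becomes $B_{lp}\cup A_{lp}$. The
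chain rule applies again, and $B_p$ is the set of starting points of all
staircases ending at $p$.
\end{proof}

The last lemma is a variant of the 1-factor lemma of \cite{csl}.

\begin{lemma}\label{lemma:matching}
Let $Y=\{y_1,\dots,y_t\}$ and $Z=\{z_1,\dots,z_t\}$ be disjoint sets of
vertices. Suppose that $Z$ is independent, and that $y_iz_j$ is an edge
exactly when $i=j$. Then $h(Y)\ge t$.
\end{lemma}
\begin{proof}
By the chain rule and Lemma \ref{lemma:edge},
$h(Y)\ge\I(Y;Z)\ge\sum_j\I(y_j;z_j\|z_1\dots z_{j-1})\ge t$.
\end{proof}

\section{Arbitrary graphs without short cycles}\label{sec:all}

Let $m\ge1$ be an integer. We call $G$ \emph{$m$-sparse} if its girth exceeds
$2m+2$, or if $m=1$ and $G$ has no 4-cycle. Thus a graph of girth $g\ge5$ is
$m$-sparse for $m=\lfloor(g-3)/2\rfloor$, and this $m$ is at least $g/6$.

To treat two cases at once, let $U$ and $W$ either both be the whole vertex
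set, or be the two sides of a bipartite graph $G$.

\begin{theorem}\label{thm:main}
Let $G$ be $m$-sparse with minimum degree at least $d\ge3$. Suppose that in a
perfect scheme on $G$ the relative share sizes are at most $\lambda_U$ on $U$
and at most $\lambda_W$ on $W$. Then for all integers $1\le k,D\le d$,
\begin{equation}\label{eq:main}
   \frac{\lambda_U}k+\frac{\lambda_W}D\ \ge\ 1-\binom{k+D}k^2(d-1)^{-m}.
\end{equation}
\end{theorem}

Let $T$ be the $(k,D)$-pattern which is a tree. It is the universal cover of
the complete bipartite graph between the slopes and the abscissas. The
\emph{type} of an edge $lp$ is the pair $(s(l),x(p))$. Two edges of the same
type are carried to each other by an automorphism of $T$ preserving all
slopes and abscissas. The theorem follows from the next lemma.

\begin{lemma}\label{lemma:embedding}
Under the assumptions of Theorem \ref{thm:main}, there is a random
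homomorphism $\phi$ from $T$ to $G$, taking lines into $U$ and points into
$W$, with the following properties.
\begin{enumerate}
\item[a)] Its distribution is invariant under the automorphisms of $T$ that
preserve slopes and abscissas.
\item[b)] If two vertices of $T$ are at distance at least $2$, then their
images are adjacent with probability at most $2(d-1)^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma
\ref{lemma:embedding}]
Consider an edge $lp$ of $T$. The elements of $B_{lp}$ are points other than
$p$, and they are joined to $p$ by paths avoiding $l$. So apart from the pair
$l,p$, any two vertices of $B_{lp}\cup\{l,p\}$ are at distance at least $2$.
By (\ref{eq:size}) there are at most $\frac12\binom{k+D}k^2$ such pairs.
Hence $lp$ is good with probability at least $1-\varepsilon$, where
$\varepsilon=\binom{k+D}k^2(d-1)^{-m}$.

By invariance, the expected charges of an edge depend only on its type
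$(s,x)$. Denote them by $\bar\alpha(s,x)$ and $\bar\beta(s,x)$. Taking
expectations in Lemma \ref{lemma:stair} gives
$$
   \bar\alpha(s,x)+\bar\beta(s,x)\ge1-\varepsilon,\qquad
   \sum_x\bar\alpha(s,x)\le\lambda_U,\qquad
   \sum_s\bar\beta(s,x)\le\lambda_W .
$$
Summing the first inequality over all $kD$ types, we get
$D\lambda_U+k\lambda_W\ge kD(1-\varepsilon)$, which is (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:embedding}]
Fix a root edge $lp$ of $T$, and choose $(\phi(l),\phi(p))$ uniformly among
the adjacent pairs in $U\times W$. Extend $\phi$ away from the root edge by
the following rule. Suppose that $v$ and one of its neighbors $v'$ have been
mapped. Map the other neighbors of $v$ injectively, and uniformly at random,
to the neighbors of $\phi(v)$ other than $\phi(v')$. This is possible because
$k,D\le d$.

Let $v$ be an end of the root edge. Then $\phi(v)$ is distributed on its side
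in proportion to the degree. Given $\phi(v)$, the neighbors of $v$ are mapped
by a uniformly random injection into the neighbors of $\phi(v)$. All remaining
vertices are mapped by the rule above. This description does not distinguish
between the edges at $v$. So the root edge can be replaced by an adjacent
edge, and hence by any edge, without changing the distribution. This proves
a).

For b), take a path of length $r\ge2$ in $T$, and regard its first edge as
the root. Its image $w_0,w_1,\dots,w_r$ is a non-backtracking random walk.
Given the earlier vertices, each step is uniform among at least $d-1$
possibilities.

As $G$ is $m$-sparse, two given vertices are joined by at most one
non-backtracking walk of length $m$, and by at most one of length $m+1$.
Indeed, two different such walks of the same length $j$ would contain a cycle
of length at most $2j$. When $m=1$, they would form a 4-cycle.

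If $r\le m$, then $m\ge2$ and the girth exceeds $r+1$, so $w_r$ is not
adjacent to $w_0$. Suppose that $r\ge m+1$ and that $w_r$ is adjacent to
$w_0$. There are two cases.
\begin{itemize}
\item $w_{r-1}=w_0$. Given $w_0,\dots,w_{r-1-m}$, at most one sequence of the
next $m$ steps leads to $w_0$. This case has probability at most
$(d-1)^{-m}$.
\item $w_{r-1}\ne w_0$. Now $w_{r-m},\dots,w_r,w_0$ is a non-backtracking
walk of length $m+1$. Given $w_0,\dots,w_{r-m}$, at most one sequence of the
last $m$ steps has this property. This case also has probability at most
$(d-1)^{-m}$.\qedhere
\end{itemize}
\end{proof}

We now derive the consequences listed in the introduction. Take $U=W=V$ and
$k=D$. Since $\binom{2D}D\le4^D$, Theorem \ref{thm:main} gives
\begin{equation}\label{eq:symmetric}
   \cx(G)\ge\frac D2\Big(1-16^D(d-1)^{-m}\Big)\qquad(1\le D\le d).
\end{equation}

\begin{corollary}\label{cor:girth}
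Every $m$-sparse graph of minimum degree at least $d\ge3$ satisfies
$$
   \cx(G)\ge\frac14\min\Big\{d,\
   \Big\lfloor\frac{m\log_2(d-1)-1}4\Big\rfloor\Big\}.
$$
In particular $\cx(G)=\Omega(\min\{d,g\log d\})$ for girth $g\ge5$, with an
absolute implied constant. If $G$ is $d$-regular and $g\ge9d/\log_2d$, then
$\cx(G)=(1+o(1))d/2$ as $d\to\infty$.
\end{corollary}
\begin{proof}
Let $D$ be the minimum in the statement. If $D\ge1$, the bracket in
(\ref{eq:symmetric}) is at least $1/2$. For small values of $D$ the
asymptotic form follows from $\cx(G)\ge1$. For the last claim take $D=d$.
Here $m\log_2(d-1)\ge(4.5-o(1))d$, so the bracket tends to $1$. The matching
upper bound is (\ref{eq:stinson}).
\end{proof}

To pass from 4-cycles to complete bipartite subgraphs, we use a theorem of
Du, Gir\~ao, Hunter, McCarty and Scott \cite{dghms}. It states that, for an
absolute constant $C$ and all integers $s,t\ge2$, every graph with no
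$K_{s,s}$ subgraph and average degree at least $t^{Cs^3}$ has an induced
subgraph with no 4-cycle and average degree at least $t$.

\begin{corollary}\label{cor:kss}
If $G$ has no $K_{s,s}$ subgraph, where $s\ge2$, then
$$
   \Omega\big(s^{-3}\log\delta(G)\big)\le\cx(G)\le\delta(G)+1 .
$$
Thus a class of $K_{s,s}$-free graphs has bounded complexity if and only if
it has bounded degeneracy.
\end{corollary}
\begin{proof}
The upper bound is (\ref{eq:degeneracy}). Put
$t=\lfloor\delta(G)^{1/(Cs^3)}\rfloor$. If $t<6$, the lower bound follows from
$\cx(G)\ge1$. Otherwise apply the quoted theorem to an induced subgraph of
minimum degree $\delta(G)$. The resulting graph has an induced subgraph of
minimum degree at least $t/2$. This subgraph is 1-sparse, so by Corollary
\ref{cor:girth} its complexity is $\Omega(\log t)$.
\end{proof}

\begin{corollary}\label{cor:random}
Let $10\le d\le n^{1/10}$. With probability tending to $1$, the random graph
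$G(n,d/n)$ has complexity $\Omega(\min\{d,\log n\})$.
\end{corollary}
\begin{proof}
Put $g=\lfloor\log n/(2\log d)\rfloor\ge5$. The expected number of cycles
shorter than $g$ is at most $d^g\le\sqrt n$. By the Markov and Chernoff
inequalities, with probability tending to $1$ there are at most $n^{0.6}$ such
cycles, all degrees are at most $n^{0.2}$, and there are at least $0.45dn$
edges. Delete one vertex from each short cycle. At least $0.4dn$ edges remain,
so there is an induced subgraph of girth at least $g$ and minimum degree at
least $0.4d$. Apply Corollary \ref{cor:girth} to it.
\end{proof}

Unequal values of $k$ and $D$ give polynomial bounds already at constant
girth.

\begin{corollary}\label{cor:tradeoff}
Let $\ell\ge1$ be an integer, and let $G$ be a bipartite $m$-sparse graph of
minimum degree at least $d\ge\max\{3,2\ell\}$. If all shares on one side have
relative size at most $\ell$, then some share on the other side has relative
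size at least
$$
   \frac14\min\Big\{d,\ \frac12(d-1)^{m/(4\ell)}-2\Big\}.
$$
This is $d/8-O(1)$ or more when the girth is at least $8\ell+3$.
\end{corollary}
\begin{proof}
Let $U$ be the side with the small shares. Put $k=2\ell$ and
$D=\min\{d,\lfloor\frac12(d-1)^{m/(4\ell)}\rfloor-1\}$. We may assume that
$D\ge1$. Then $\binom{k+D}k^2\le(D+1)^{4\ell}\le(d-1)^m/16$, and
(\ref{eq:main}) gives $\lambda_W/D\ge1-\frac1{16}-\frac12>\frac14$. If the
girth is at least $8\ell+3$, we can take $m=4\ell$.
\end{proof}

Corollary \ref{cor:tradeoff} has the right order of magnitude in the
$d$-regular case. Covering the edges by the stars centered on one side gives
relative size $1$ on that side and $d$ on the other.

\section{Small graphs of large girth attaining Stinson's bound}\label{sec:cover}

A graph $G$ is an \emph{$r$-sheeted cover} of $H$ if there is an $r$-to-one
homomorphism from $G$ onto $H$ that is bijective on every neighborhood. A
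cycle of $G$ projects to a closed non-backtracking walk of $H$. So the girth
of a cover is at least the girth of $H$.

\begin{theorem}\label{thm:cover}
Every $d$-regular graph $H$ with $d\ge2$ has a bipartite cover with
$6(d-1)^3$ sheets whose complexity is exactly $(d+1)/2$.
\end{theorem}

In Section \ref{sec:all} an edge was good because a random choice was
unlikely to spoil it. Now we make every edge good by adding a coordinate that
records the area enclosed by a staircase.

Put $q=d-1$ and $Q=\{0,\dots,q-1\}\times\mathbb Z_{q^2}$. Let $P$ be the
$(q,q)$-pattern with a line for each $(s,t)\in Q$ and a point for each
$(x,y)\in Q$. The line has slope $s$, the point has abscissa $x$, and they are
adjacent when $y\equiv t+sx\pmod{q^2}$.

\begin{claim}\label{claim:area}
If $lp$ is an edge of $P$, then no element of $B_{lp}$ is adjacent to $l$.
\end{claim}
\begin{proof}
Let $s$ be the slope of $l$. Take a staircase with points
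$(x_0,y_0),\dots,(x_r,y_r)=p$ and slopes $s_1<\dots<s_r<s$. Along the
staircase, $y_r-y_0\equiv\sum_is_i(x_i-x_{i-1})$. If $(x_0,y_0)$ is adjacent
to $l$, then also $y_r-y_0\equiv s(x_r-x_0)$. Hence
$$
   \sum_{i=1}^r(s-s_i)(x_i-x_{i-1})\equiv0\pmod{q^2}.
$$
But the left hand side is a positive integer not exceeding $(q-1)^2$.
\end{proof}

We now define the cover. Let $H'$ be the bipartite double cover of $H$, with
sides $U$ and $W$. Being regular and bipartite, $H'$ has a proper edge
coloring with the colors $0,\dots,q$. Color the edges of $P$ by
$s+x\bmod q$. This is a proper coloring with the colors $0,\dots,q-1$.

Let $F$ have the line set $L=U\times Q$ and the point set $R=W\times Q$. Join
$(u,l)$ to $(w,p)$ when $uw$ is an edge of $H'$, $lp$ is an edge of $P$, and
these two edges have the same color. The graph $F$ covers $P$, and it inherits
slopes and abscissas that make it a $(q,q)$-pattern.

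Take three disjoint copies $F^i$ of $F$, with sides $L^i$ and $R^i$, indexed
by $i\in\mathbb Z_3$. For each edge $uw$ of $H'$ of color $q$, each $z\in Q$
and each $i$, join $(w,z)\in R^i$ to $(u,z)\in L^{i+1}$. Call the resulting
graph $G$. Every vertex of $G$ meets exactly one edge of each color. So $G$ is
a bipartite cover of $H'$ with $3q^3$ sheets, and a cover of $H$ with $6q^3$
sheets.

\begin{lemma}\label{lemma:copy}
Let $Y$ be the vertex set of one of the copies $F^i$. Every perfect scheme on
$G$ satisfies
$$
   \sum_{v\in Y}h(v)-h(Y)\ge\frac q2\,|Y| .
$$
\end{lemma}
\begin{proof}
Identify the copy with $F$, and let $\phi$ be its inclusion in $G$. The copy
is an induced subgraph, so every set of its points is independent in $G$.
Staircases of $F$ project to staircases of $P$. By Claim \ref{claim:area}, all
$q|Y|/2$ edges of $F$ are therefore good, and Lemma \ref{lemma:stair} gives
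$$
   \frac q2\,|Y|\le\sum_{p\in R}\I(p;B_p)+\sum_{l\in L}\I(l;A_l).
$$
Order the points by abscissa, breaking ties arbitrarily. Each $B_p$ consists
of predecessors of $p$, so by the chain rule the first sum is at most
$\sum_ph(p)-h(R)$. As $A_l\subseteq R$, the second sum is at most
$$
   \sum_l\big(h(l)-h(l\|R)\big)\le\sum_lh(l)-h(L\|R).
$$
Add the two bounds and use $h(R)+h(L\|R)=h(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Let $Y$ be the vertex set of $F^0$, and let $Z=L^1\cup R^2$. The neighbors of
$L^1$ lie in $R^0\cup R^1$, so $Z$ is independent. The edges between $Y$ and
$Z$ form a perfect matching. Lemma \ref{lemma:matching} gives $h(Y)\ge|Y|$.
Together with Lemma \ref{lemma:copy}, this yields
$$
   \sum_{v\in Y}h(v)\ge\Big(\frac q2+1\Big)|Y|=\frac{d+1}2\,|Y| .
$$
Hence $\cx(G)\ge(d+1)/2$, and (\ref{eq:stinson}) gives equality.
\end{proof}

Let $n(d,g)$ be the least number of vertices in a $d$-regular graph of girth
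at least $g$. Let $n^*(d,g)$ be the least number when the complexity must
also equal $(d+1)/2$.

\begin{corollary}\label{cor:extremal}
For $d\ge3$ and $g\ge5$,
$$
   n(d,g)\le n^*(d,g)\le6d^3\,n(d,g)\le24\,d^{g+3}.
$$
For $n\ge2$, the largest complexity of an $n$-vertex graph of girth at least
$g$ lies between $\frac12(n/24)^{1/(g+3)}$ and $n^{2/(g-2)}+2$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{thm:cover} and the bound
$n(d,g)\le4d^g$ of Erd\H os and Sachs \cite{es}.

For the lower bound in the second statement, put
$d=\lfloor(n/24)^{1/(g+3)}\rfloor$. If $d\ge3$, add isolated vertices to a
graph witnessing $n^*(d,g)$. If $d=2$, use a long even cycle given by Theorem
\ref{thm:cover} applied to the $g$-cycle. If $d\le1$, use a single edge.

For the upper bound, a graph of girth at least $g$ and minimum degree $\delta$
has at least $(\delta-1)^{\lfloor(g-1)/2\rfloor}$ vertices. So the degeneracy
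is at most $n^{2/(g-2)}+1$, and (\ref{eq:degeneracy}) applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

High complexity at high girth does not depend on a special construction. Once
4-cycles, or any fixed complete bipartite graph, are excluded, the complexity
is bounded exactly when the degeneracy is. In this qualitative sense no
scheme, linear or not, does better than a cover by stars.

Corollary \ref{cor:extremal} gives graphs attaining Stinson's bound with the
number of vertices hoped for in \cite{csl}. They are not members of the
recursive family $\mathcal G_d$ defined there. This cannot be avoided when $g$
is fixed and $d$ is large, since every member of $\mathcal G_d$ has at least
$5^{d-1}$ vertices.

Two quantitative problems are not settled here. First, at fixed girth our
bound for \emph{all} graphs is only logarithmic in the degree, whereas for
linear schemes it is proportional to the degree. The loss comes from
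(\ref{eq:size}): in a tree, different staircases start at different points,
so the conditioning sets grow exponentially. We do not know whether every
$d$-regular graph of girth five has complexity $d^{\Omega(1)}$. Second, the
polynomial bounds of Section \ref{sec:cover} stay far below the general upper
bound $O(n/\log n)$, and the largest complexity of an unrestricted $n$-vertex
graph remains undetermined.

\end{document}
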